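\documentclass[12pt,reqno]{amsart}
\numberwithin{equation}{section}
\usepackage[T1]{fontenc}
\usepackage[centering,scale=0.80]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\bA}{\mathbb A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\GH}{\mathsf{GH}}
\newcommand{\Frob}{\operatorname{Frob}}

\newtheorem*{Thm}{Theorem}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

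\begin{document}

\title{A short proof of the $N!/k$ conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo, Kang, Su and Xiong recently proved the Bergeron--Garsia formula for the Frobenius characteristic of an intersection of Garsia--Haiman modules, and with it the $N!/k$ conjecture. We give a shorter proof. One vector bundle on the nested Hilbert scheme is shown to be $1$-regular, and this property passes to any projective space inside a fiber. Neither local equations for the nested Hilbert scheme nor tilting theory are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write $\widetilde H_\mu[X;q,t]$ for the modified Macdonald polynomial of a partition $\mu\vdash n$. We regard $\mu$ as the set of cells $(a,b)$ with $b\ge0$ and $0\le a<\mu_{b+1}$, and put $T_\mu=\prod_{(a,b)\in\mu}q^at^b$. To explain the Schur positivity of $\widetilde H_\mu$, Garsia and Haiman \cite{GH} studied the span $\GH_\mu$ of all partial derivatives, of all orders, of
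\[
\Delta_\mu=\det(x_i^ay_i^b)_{1\le i\le n,\ (a,b)\in\mu}.
\]
This is a bigraded $S_n$-module. In its Frobenius characteristic $\Frob_{q,t}$, the parameter $q$ records the $x$-degree and $t$ the $y$-degree.

\begin{Thm}[Haiman \cite{Haiman}]
The module $\GH_\mu$ has dimension $n!$ and Frobenius characteristic $\widetilde H_\mu[X;q,t]$.
\end{Thm}

In their ``Science Fiction'' \cite{BG}, Bergeron and Garsia predicted how these modules intersect when the partitions come from one diagram by deleting different corners. Their prediction is now a theorem of Guo, Kang, Su and Xiong \cite{GKSX}, and our purpose is to simplify its proof.

\begin{Thm}[=Theorem \ref{thm:C}]
Let $n\ge2$, $N=n-1$ and $\lambda\vdash n$. Suppose that $\mu(1),\dots,\mu(k)\vdash N$ arise from $\lambda$ by deleting $k\ge1$ different corners, one at a time. Then
\begin{equation}\label{eq:main}
\Frob_{q,t}\bigl(\GH_{\mu(1)}\cap\dots\cap\GH_{\mu(k)}\bigr)
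=\sum_{i=1}^k\Bigl(\prod_{j\ne i}\frac{T_{\mu(j)}}{T_{\mu(j)}-T_{\mu(i)}}\Bigr)\widetilde H_{\mu(i)}[X;q,t].
\end{equation}
\end{Thm}

Bergeron and Garsia computed the dimension encoded by the right-hand side \cite[(3.28)]{BG}, so \eqref{eq:main} has the following consequence.

\begin{corollary}[$N!/k$ conjecture]
The intersection in \eqref{eq:main} has dimension $N!/k$.
\end{corollary}

The earlier work on this problem includes the following.
\begin{itemize}
\item Hook shapes were treated by Bergeron and Hamel \cite{BH} and by Armon \cite{Armon}, and two-row shapes by Khoroshkin and Makedonskyi \cite{KM2}.
\item For $k=2$, Schur positivity of the right-hand side of \eqref{eq:main} is Butler's conjecture. Guo, Kang and Xiong \cite{GKX} proved it by restricting the Procesi bundle to a line. Another proof is in \cite{KM}.
\item The general case is due to \cite{GKSX}. There the corners are joined by a projective space $\PP$ in the Hilbert scheme. The intersection is identified with the sections of the dual Procesi bundle on $\PP$, and \eqref{eq:main} becomes a localization formula.
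\end{itemize}

We keep the plan of \cite{GKSX} and its main input, a freeness theorem of Haiman. The difficulty in that plan is to control the cohomology of the Procesi bundle on $\PP$. It is overcome there in two stages, and we simplify both.

The first stage is a pushforward theorem for the nested Hilbert scheme, our Theorem \ref{thm:A}. Its statement and the flatness lemma behind it come from \cite[Section 3]{GKSX}. We deduce the theorem from the lemma by one Koszul computation at a generic point. This removes the induction on $n$ and the product decompositions that the induction requires.

The second stage passes from the nested Hilbert scheme to $\PP$, which lies in a fiber of a non-flat map. For this, \cite{GKSX} uses Hilbert--Burch equations, a regular embedding, a tilting generator, two families of Ext vanishings and derived Morita theory. We need none of these. We consider the \emph{kernel} of the map between two consecutive Procesi bundles. Theorem \ref{thm:A} makes this kernel $1$-regular, and a short general lemma shows that it stays $1$-regular on $\PP$. This gives both of the facts needed on $\PP$ at once (Theorem \ref{thm:B}).

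No result of \cite{GKSX} is assumed below. Apart from textbook material, the proof of \eqref{eq:main} uses only the results of \cite{Haiman} stated in Section \ref{sec:prelim}. In Section \ref{sec:second} we add an independent proof of Theorem \ref{thm:B} that avoids nested Hilbert schemes altogether. It is shorter still, but it rests on a deep theorem of Boixeda Alvarez and Losev \cite{BAL}, and nothing else depends on it.

We also recover the simultaneous decomposition obtained in \cite{GKSX}. For a nonempty subset $A\subseteq[k]=\{1,\dots,k\}$, put $\GH_A=\bigcap_{i\in A}\GH_{\mu(i)}$.

\begin{Thm}[=Theorem \ref{thm:D}]
One can choose bigraded $S_N$-submodules $\GH'_A\subseteq\GH_A$ so that
\begin{equation}\label{eq:prim}
\sum_{i=1}^k\GH_{\mu(i)}=\bigoplus_{A\neq\varnothing}\GH'_A,
\qquad
\GH_A=\bigoplus_{B\supseteq A}\GH'_B .
\end{equation}
\end{Thm}

Section \ref{sec:prelim} collects the quoted results. Sections \ref{sec:push} and \ref{sec:reg} carry out the two stages, and Section \ref{sec:loc} derives \eqref{eq:main} and \eqref{eq:prim}.

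\section{Preliminaries: Hilbert schemes, Procesi bundles and regularity}\label{sec:prelim}

\subsection{Hilbert schemes}
Put $R_n=\CC[x_1,y_1,\dots,x_n,y_n]$ and $P_i=(x_i,y_i)$, and abbreviate $\CC[y_1,\dots,y_n]$ to $\CC[\mathbf y]$. The pairing $\langle f,h\rangle=(f(\partial)h)(0)$ on $R_n$ is $S_n$-invariant and is perfect in each bidegree.

Let $H_n$ be the Hilbert scheme of ideals $I\subset\CC[x,y]$ of colength $n$, and let $\cB_n$ be the bundle with fibers $\CC[x,y]/I$. The isospectral Hilbert scheme $X_n\subset H_n\times(\bA^2)^n$ is the reduced scheme of tuples $(I,P_1,\dots,P_n)$ in which the $P_i$ list the support of $\CC[x,y]/I$ with multiplicities. Let $\rho_n:X_n\to H_n$ be the projection. The \emph{Procesi bundle} is $\cP_n=\rho_{n*}\OO_{X_n}$. It is a quotient of $R_n\otimes\OO_{H_n}$, and its $S_n$-invariant summand is $\OO_{H_n}$.

The torus $T=(\CC^\times)^2$ acts on all these objects, with $x^ay^b$ of weight $q^at^b$. We write $I_\mu$ for the ideal spanned by the monomials $x^ay^b$ with $(a,b)\notin\mu$.

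\begin{theorem}[{\cite[Section 3, in particular Propositions 3.4.2, 3.7.3 and 3.7.4]{Haiman}}]\label{thm:procesi}
\leavevmode
\begin{enumerate}
\item The sheaf $\cP_n$ is locally free of rank $n!$, and $\cP_n^\vee\cong\cP_n\otimes(\det\cB_n)^{-1}$ as vector bundles.
\item Its fiber at $I_\mu$ is $R_n/J_\mu$ for a bihomogeneous ideal with $J_\mu^\perp=\GH_\mu$. This fiber has Frobenius characteristic $\widetilde H_\mu[X;q,t]$.
\item The scheme $X_n$ is the blow-up of $(\bA^2)^n$ along the ideal $\mathfrak a\subset R_n$ generated by the alternating polynomials.
\end{enumerate}
\end{theorem}

\subsection{Nested ideals}
From now on $n\ge2$ and $N=n-1$. Let $Y\subset H_n\times H_N$ be the scheme of pairs $I\subset I'$. Bundles on $H_n$ and $H_N$ keep their names after pullback. On $Y$ we have the exact sequence
\begin{equation}\label{eq:taut}
0\longrightarrow\cL\longrightarrow\cB_n\longrightarrow\cB_N\longrightarrow0,
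\end{equation}
where $\cL$ has fibers $I'/I$. It identifies $Y$ with the closed subscheme of $\PP(\cB_n)$ formed by the lines stable under $x$ and $y$, and identifies $\cL$ with $\OO(-1)$.

Put $\widetilde Y=Y\times_{H_N}X_N$. Taking for $P_n$ the support of $I'/I$, we obtain a morphism
\[
g:\widetilde Y\to X_n,\qquad (I\subset I',P_1,\dots,P_N)\mapsto(I,P_1,\dots,P_n).
\]
It induces a surjection $\cP_n\to\cP_N$ of bundles on $Y$.

\begin{theorem}[{\cite[Sections 3.5 and 3.8]{Haiman}}]\label{thm:nested}
The scheme $\widetilde Y$ is integral and Cohen--Macaulay of dimension $2n$, and its closed subset $\{y_1=\dots=y_n=0\}$ has dimension $n$. The morphism $g$ is projective and birational, and $Rg_*\OO_{\widetilde Y}=\OO_{X_n}$.
\end{theorem}

It follows that $\widetilde Y$ is \emph{flat over} $\CC[\mathbf y]$. Indeed, the points where the fiber over $\operatorname{Spec}\CC[\mathbf y]$ has dimension greater than $n$ form a closed set stable under scaling $y$. Since $\widetilde Y$ is projective over $(\bA^2)^n$, this set would meet the zero fiber if it were nonempty. So all fibers have dimension $n$, and the Cohen--Macaulay property gives flatness.

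Let $\xi\in X_n$, and let $c$ be the number of indices $i\in[n]$ with $P_i=P_n$ at $\xi$. The points of the geometric fiber of $g$ over $\xi$ are the lines in the socle of a local algebra of length $c$. Therefore
\begin{equation}\label{eq:fiber}
\dim g^{-1}(\xi)\le\max(c-2,0).
\end{equation}

\subsection{Polygraphs}
For a map $\phi:[l]\to[n]$, let $\Gamma_\phi\subset(\bA^2)^{n+l}$ consist of the tuples $(P_1,\dots,P_n,Q_1,\dots,Q_l)$ with $Q_j=P_{\phi(j)}$ for all $j$. The next statement concerns Haiman's arrangement $Y(1,1,b)$, with the indices $1$ and $n$ exchanged.

\begin{theorem}[{\cite[Theorem 4.2]{Haiman}}]\label{thm:polygraph}
Let $0\le b\le l$. The reduced union of the subspaces $\Gamma_\phi\cap\{x_n=0\}$, over all $\phi$ with $n\notin\phi([b])$, has a coordinate ring that is free over $\CC[\mathbf y]$.
\end{theorem}

\subsection{Regularity}\label{sec:CM}
Let $S$ be an affine complex variety, possibly a point, and let $W\subset\PP^m\times S$ be a closed subscheme. A coherent sheaf $\cG$ on $W$ is \emph{$r$-regular} if $H^i(W,\cG(r-i))=0$ for all $i\ge1$. By Mumford's theorem, $\cG$ is then $(r+1)$-regular and $\cG(r)$ is globally generated \cite[Section 1.8]{Laz}.

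We also use dimension shifting. If $\dots\to\cG_1\to\cG_0\to\cG\to0$ is exact, then
\begin{equation}\label{eq:shift}
H^{i+r}(\cG_r)=0\ \text{ for all }r\ge0\quad\Longrightarrow\quad H^i(\cG)=0 .
\end{equation}

\begin{lemma}\label{lem:kernel}
Suppose that $\OO_W$ is $1$-regular and $\cG$ is $0$-regular. A map $\OO_W^{\oplus a}\to\cG$ that is onto on global sections is surjective, and its kernel $\cG'$ is $1$-regular.
\end{lemma}

\begin{proof}
The map is surjective because $\cG$ is globally generated. The hypothesis on sections and $H^1(\OO_W)=0$ give $H^1(\cG')=0$. For $i\ge2$, the group $H^i(\cG'(1-i))$ lies between $H^{i-1}(\cG(1-i))=0$ and $H^i(\OO_W(1-i))^{\oplus a}=0$.
\end{proof}

\section{A pushforward theorem}\label{sec:push}

\begin{maintheorem}\label{thm:A}
For every $b\ge0$, we have $R^{>0}g_*(\cB_N^{\otimes b})=0$, and the natural map $\cB_n^{\otimes b}\to g_*(\cB_N^{\otimes b})$ of sheaves on $X_n$ is surjective.
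\end{maintheorem}

Fix $b$. Write $\cF$ for the bundle $\cB_N^{\otimes b}$ on $\widetilde Y$, and $\cA\subseteq g_*\cF$ for the image of $\cB_n^{\otimes b}$.

\subsection{Flatness}
The use of alternating functions in the next proof is due to Haiman. Its adaptation to this setting is taken from \cite[Section 3]{GKSX}.

\begin{lemma}\label{lem:flat}
The sheaf $\cA$ is flat over $\CC[\mathbf y]$.
\end{lemma}

\begin{proof}
Let $A\subseteq\prod_\phi R_n$ be the coordinate ring of the reduced union of the $\Gamma_\phi\subset(\bA^2)^{n+b}$, where $\phi$ runs over the maps $[b]\to[N]$. The sheaf $g_*\cF$ is torsion-free, and evaluation at the points $P_1,\dots,P_N$ identifies its generic stalk with $\prod_\phi\operatorname{Frac}(R_n)$. Inside this product, $\cA$ is the $\OO_{X_n}$-submodule generated by $A$.

By Theorem \ref{thm:procesi}(3), the affine charts $\operatorname{Spec}R_n[\mathfrak a/\delta]$ with $\delta\ne0$ alternating cover $X_n$. The sections of $\cA$ on such a chart form the increasing union $\bigcup_{d}\delta^{-d}\mathfrak a^dA$. It is therefore enough to prove that each $\mathfrak a^dA$ is flat.

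Take $l=b+nd$, and let $L\subset(\bA^2)^{n+l}$ be the reduced union of the $\Gamma_\phi$ with $n\notin\phi([b])$. Translating all the points together in the $x$-direction exhibits $L$ as the product of $\bA^1$ and the scheme in Theorem \ref{thm:polygraph}. Hence $\CC[L]$ is free over $\CC[\mathbf y]$. Divide $Q_{b+1},\dots,Q_l$ into $d$ blocks of $n$ points. The functions on $L$ that alternate in each block form a direct summand $M$ of $\CC[L]$, so $M$ is flat.

Substituting $(P_1,\dots,P_n)$ for every block gives a $\CC[\mathbf y]$-linear map $M\to A$. Its image is $\mathfrak a^dA$, because $M$ is spanned by products of a polynomial in $P_1,\dots,P_n,Q_1,\dots,Q_b$ with one alternating polynomial for each block. An element of $M$ vanishes on $\Gamma_\phi$ unless $\phi$ is bijective on every block. On each remaining $\Gamma_\phi$, permuting the blocks' points shows that it is determined by its image in $A$. Thus $M\cong\mathfrak a^dA$.
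\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
We use a depth argument, in the spirit of \cite[Lemma 3.8.5]{Haiman} and of the acyclicity lemma.

Let $\cC$ be the cone of $\cA\to Rg_*\cF$. Its cohomology sheaves are $g_*\cF/\cA$ in degree $0$ and $R^ig_*\cF$ in each degree $i>0$. Suppose that they are not all zero. Choose a generic point $\xi$ of the union of their supports, so that their stalks at $\xi$ have finite length. Let $i\ge0$ be minimal with $H^i(\cC_\xi)\ne0$.

Define $c$ as in \eqref{eq:fiber}. Let $K$ be the Koszul complex, in degrees $1-c,\dots,0$, of the $c-1$ independent linear forms $y_j-y_n$ for which $j<n$ and $P_j=P_n$ at $\xi$. Both $\cA$ and $\cF$ are flat over $\CC[\mathbf y]$. Hence $K\otimes\cA$ and
\[
K\otimes Rg_*\cF=Rg_*(K\otimes\cF)
\]
have no cohomology in negative degrees, and $K\otimes\cC$ has none in degrees below $-1$.

On the other hand, $H^{i+1-c}(K\otimes\cC_\xi)$ is the submodule of $H^i(\cC_\xi)$ killed by the linear forms. It is nonzero, because the forms vanish at $\xi$ and $H^i(\cC_\xi)$ has finite length. So $i\ge c-2$, and \eqref{eq:fiber} gives $i\ge\dim g^{-1}(\xi)$.

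Consequently $R^{i+1}g_*$ of every coherent sheaf vanishes at $\xi$. The surjection $g^*\cB_n^{\otimes b}\to\cF$ therefore induces a map
\[
\cB_n^{\otimes b}\otimes R^ig_*\OO_{\widetilde Y}\longrightarrow R^ig_*\cF
\]
that is onto at $\xi$. By Theorem \ref{thm:nested}, its source is $\cB_n^{\otimes b}$ if $i=0$, and is zero if $i>0$. In both cases $H^i(\cC_\xi)=0$, a contradiction. \qed

\section{The Procesi bundle on the space of corners}\label{sec:reg}

Let $\lambda$ and $\mu(1),\dots,\mu(k)$ be as in the introduction. Let $v_i\in\CC[x,y]/I_\lambda$ be the monomial of the cell $\lambda/\mu(i)$, let $V$ be the span of the $v_i$, and let $\PP=\PP(V)$ be its space of lines.

Since $x$ and $y$ kill $V$, each line $\ell\in\PP$ gives an ideal $I_\lambda+\ell$. In this way $\PP$ becomes a linear subspace of the fiber of $Y\to H_n$ over $I_\lambda$. The resulting map $\PP\to H_N$ is $T$-equivariant and sends $[v_i]$ to $I_{\mu(i)}$. Put $\cE=\cP_N|_\PP$. By \eqref{eq:taut} we have $\det\cB_N|_\PP\cong\OO(1)$, so Theorem \ref{thm:procesi}(1) gives an isomorphism of vector bundles
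\begin{equation}\label{eq:dual}
\cE^\vee\cong\cE(-1).
\end{equation}

\begin{maintheorem}\label{thm:B}
The bundle $\cE$ is $0$-regular, and the map $R_N\to H^0(\PP,\cE)$ is surjective.
\end{maintheorem}

\subsection{Restriction to a linear subspace}
The next lemma makes no flatness assumption on $W\to S$. It is a variant of the classical linear resolution of a regular sheaf \cite[Section 1.8]{Laz}.

\begin{lemma}\label{lem:restrict}
Let $W\subset\PP^m\times S$ be as in Section \ref{sec:CM}, with $\OO_W$ $1$-regular. Let $Z\subseteq W$ be a linear subspace of $\PP^m\times\{s\}$ for a closed point $s\in S$. Then every $1$-regular vector bundle $\cG$ on $W$ restricts to a $1$-regular bundle on $Z$.
\end{lemma}

\begin{proof}
The sheaf $\OO_Z$ is $0$-regular. Apply Lemma \ref{lem:kernel} to it, twist the kernel by $\OO(1)$, and repeat. This produces a resolution
\[
\cdots\longrightarrow\OO_W(-2)^{\oplus a_2}\longrightarrow\OO_W(-1)^{\oplus a_1}\longrightarrow\OO_W^{\oplus a_0}\longrightarrow\OO_Z\longrightarrow0 .
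\]
For $i\ge1$, tensor it with the locally free sheaf $\cG(1-i)$. Since $H^{i+r}(\cG(1-i-r))=0$ for all $r\ge0$, \eqref{eq:shift} gives $H^i(Z,\cG|_Z(1-i))=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
Choose an affine neighborhood $S\subset H_n$ of $I_\lambda$ on which $\cB_n$ and $\cP_n$ are trivial. Its preimage $W\subset Y$ is closed in $\PP^{n-1}\times S$. Define a vector bundle $\cK$ on $W$ by
\begin{equation}\label{eq:K}
0\longrightarrow\cK\longrightarrow\cP_n\longrightarrow\cP_N\longrightarrow0 .
\end{equation}

The maps $\rho_n$ and $\widetilde Y\to Y$ are finite. So Theorem \ref{thm:A} says that $\cP_N\otimes\cB_N^{\otimes b}$ has no higher cohomology on $W$, and that all its sections come from $\cP_n\otimes\cB_n^{\otimes b}$. In particular, they all come from $\cP_n\otimes\cB_N^{\otimes b}$. Now $\OO_W$ is a summand of $\cP_N$, and $\cP_n$ is trivial on $W$. Together with \eqref{eq:K}, this shows that for $\cG=\OO_W$ and for $\cG=\cK$,
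\[
H^{>0}(W,\cG\otimes\cB_N^{\otimes b})=0\qquad\text{for all }b\ge0 .
\]
On $W$, the sequence \eqref{eq:taut} reads $0\to\OO(-1)\to\OO^{\oplus n}\to\cB_N\to0$. Tensoring it with $\cG(1-j)\otimes\cB_N^{\otimes b}$ and inducting on $j$, we get
\[
H^i(W,\cG(-j)\otimes\cB_N^{\otimes b})=0\qquad\text{for all }i>j\ge0\text{ and }b\ge0 .
\]
The case $b=0$, $j=i-1$ says that $\OO_W$ and $\cK$ are $1$-regular. By Lemma \ref{lem:restrict}, so is $\cK|_\PP$.

Finally, restrict \eqref{eq:K} to $\PP$:
\[
0\longrightarrow\cK|_\PP\longrightarrow\cP_n(I_\lambda)\otimes\OO_\PP\longrightarrow\cE\longrightarrow0 .
\]
For $i\ge1$, both $H^i(\OO_\PP(-i))$ and $H^{i+1}(\cK|_\PP(-i))$ vanish, so $\cE$ is $0$-regular. Since $H^1(\cK|_\PP)=0$, the composite $R_n\to\cP_n(I_\lambda)\to H^0(\PP,\cE)$ is onto. This ring homomorphism kills $x_n$ and $y_n$, because $P_n=0$ along $\PP$. Hence it is already onto on $R_N$. \qed

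\subsection{A second proof}\label{sec:second}
This subsection is not used elsewhere. It replaces Theorem \ref{thm:A} by two further published results. Write $\cP=\cP_N$.
\begin{itemize}
\item The functor $R\Gamma(\cP\otimes-)$ is an equivalence between the bounded derived categories of coherent sheaves on $H_N$ and of finitely generated $R_N\rtimes S_N$-modules. It sends $\cP^\vee$ to the free module of rank one \cite{BKR,Haiman2}.
\item We have $H^{>0}(H_N,\cP\otimes\cP)=0$, and the multiplication map $R_N\otimes R_N\to H^0(H_N,\cP\otimes\cP)$ is surjective \cite[Sections 3 and 7]{BAL}. There the bundle appears as $\cP^\vee\otimes\det\cB_N\otimes\cP$, with the center of mass factored out.
\end{itemize}

Let $U\subset R_N$ be a finite-dimensional subspace generating $R_N$ over $R_N^{S_N}$, and let $\cK_0$ be the kernel of $U\otimes\OO\to\cP$. The second result gives $H^{>0}(\cP\otimes\cK_0)=0$, so the equivalence sends $\cK_0$ to a module. A finite projective resolution of that module yields a left resolution of $\cK_0$ by summands of sums of copies of $\cP^\vee$. All the terms are vector bundles. By \eqref{eq:dual}, we thus obtain on $\PP$ an exact sequence
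\[
0\longrightarrow\cK_0|_\PP\longrightarrow U\otimes\OO_\PP\longrightarrow\cE\longrightarrow0
\]
in which $\cK_0|_\PP$ is resolved by summands of sums of copies of $\cE(-1)$.

We prove by descending induction on $i\ge1$ that $H^i(\cE(-j))=0$ for all $j\le i$. This is clear for $i\ge k$. By induction, $H^{i+1+r}(\cE(-j-1))=0$ for all $r\ge0$, so \eqref{eq:shift} gives $H^{i+1}(\cK_0|_\PP(-j))=0$. As $H^i(\OO_\PP(-j))=0$, the claim follows. In particular $H^{>0}(\cE(-1))=0$. Applying \eqref{eq:shift} once more gives $H^1(\cK_0|_\PP)=0$, so $U\to H^0(\PP,\cE)$ is onto. \qed

\section{The intersection formula and primitive modules}\label{sec:loc}

Let $U\subset R_N$ be the space of polynomials of degree at most $d$. Using Theorem \ref{thm:B}, we take $d$ so large that $U$ maps onto $H^0(\PP,\cE)$ and contains every $\GH_{\mu(i)}$. The pairing identifies $U$ with $U^\vee$. This identification commutes with $S_N$ and inverts $T$-weights. Since $J_{\mu(i)}$ is homogeneous, it identifies $\GH_{\mu(i)}$ with the annihilator of $U\cap J_{\mu(i)}$.

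\subsection{The intersection formula}

\begin{maintheorem}\label{thm:C}
We have $H^{>0}(\PP,\cE^\vee)=0$ and, as subspaces of $U^\vee=U$,
\[
H^0(\PP,\cE^\vee)=\GH_{\mu(1)}\cap\dots\cap\GH_{\mu(k)}.
\]
Moreover, formula \eqref{eq:main} holds.
\end{maintheorem}

\begin{proof}
The vanishing follows from \eqref{eq:dual} and the $0$-regularity of $\cE$.

Let $\mathcal J$ be the kernel of $U\otimes\OO_\PP\to\cE$. Its fiber at $[v_i]$ is $U\cap J_{\mu(i)}$. By Lemma \ref{lem:kernel} it is $1$-regular, so $\mathcal J(1)$ is globally generated. A functional $\varphi\in U^\vee$ defines a map $\mathcal J\to\OO_\PP$. This map is zero exactly when $\varphi\in H^0(\cE^\vee)$, and it vanishes at $[v_i]$ exactly when $\varphi\in\GH_{\mu(i)}$. If it vanishes at every $[v_i]$, it takes each section of $\mathcal J(1)$ to a linear form that vanishes on a basis of $V$. It is then zero by global generation. This identifies $H^0(\cE^\vee)$ with the intersection.

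The weight of $v_i$ is $T_\lambda/T_{\mu(i)}$, and these weights are distinct. So the $T$-fixed points of $\PP$ are the $[v_i]$, and the cotangent weights at $[v_i]$ are $T_{\mu(j)}/T_{\mu(i)}$ for $j\ne i$. Apply the Atiyah--Bott formula \cite[Chapter 5]{CG} to each $S_N$-isotypic part of $\cE^\vee$. By Theorem \ref{thm:procesi}(2) and the vanishing above,
\[
\Frob_{q,t}H^0(\PP,\cE^\vee)=\sum_{i=1}^k\frac{\widetilde H_{\mu(i)}[X;q^{-1},t^{-1}]}{\prod_{j\ne i}\bigl(1-T_{\mu(j)}/T_{\mu(i)}\bigr)} .
\]
Passing from $U^\vee$ to $U$ replaces $q,t$ by $q^{-1},t^{-1}$, and this gives \eqref{eq:main}.
\end{proof}

\subsection{Primitive Garsia--Haiman modules}
As in \cite{GKSX}, the decomposition comes from exterior powers of the quotient bundle $\cQ=(V\otimes\OO_\PP)/\OO_\PP(-1)$. Here their appearance is a consequence of Theorem \ref{thm:B}.

\begin{maintheorem}\label{thm:D}
There are bigraded $S_N$-submodules $\GH'_A\subseteq\GH_A$, for $\varnothing\ne A\subseteq[k]$, that satisfy \eqref{eq:prim}.
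\end{maintheorem}

\begin{proof}
Let $0\le j\le k-1$. The group $H^i(\cE^\vee(-j))=H^i(\cE(-j-1))$ vanishes for $i>j$ by regularity. Its Serre dual $H^{k-1-i}(\cE(j-k))$ vanishes for $i<j$ for the same reason. Hence Beilinson's spectral sequence \cite{Bei}
\[
E_1^{-j,i}=H^i(\cE^\vee(-j))\otimes\textstyle\bigwedge^j\cQ^\vee\ \Longrightarrow\ \cE^\vee
\]
is concentrated in total degree zero. The bundles $\bigwedge^j\cQ^\vee$ have no higher Ext groups between them \cite{Bei}. So $\cE$ is a direct sum of copies of the $\bigwedge^j\cQ$.

The sections of $\bigwedge^j\cQ$ form the space $\bigwedge^jV$. Those that vanish at $[v_i]$ are spanned by the wedge monomials containing $v_i$. Thus $H^0(\cE)$ has a basis in which the kernel of evaluation at each $[v_i]$ is a coordinate subspace. In the dual basis of $H^0(\cE)^\vee\subseteq U^\vee=U$, every $\GH_{\mu(i)}$ is a coordinate subspace.

Let $d_A$ count the dual basis vectors that lie in $\GH_{\mu(i)}$ precisely for $i\in A$. Then
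\[
\dim\GH_A=\sum_{B\supseteq A}d_B,\qquad \dim\sum_{i}\GH_{\mu(i)}=\sum_{A\ne\varnothing}d_A,
\]
and $\sum_{B\supsetneq A}\GH_B$ has codimension $d_A$ in $\GH_A$. Choose a bigraded $S_N$-stable complement $\GH'_A$ to this subspace. Descending induction on $|A|$ gives both equalities in \eqref{eq:prim} with ordinary sums. The dimension formulas show that these sums are direct.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Armon} S. Armon, \emph{A proof of the $n!/2$ conjecture for hook shapes}, Ann. Comb. \textbf{27} (2023).

\bibitem{Bei} A. Beilinson, \emph{Coherent sheaves on $\mathbb P^n$ and problems of linear algebra}, Funct. Anal. Appl. \textbf{12} (1978), 214--216.

\bibitem{BG} F. Bergeron and A. M. Garsia, \emph{Science fiction and Macdonald's polynomials}, in: Algebraic methods and $q$-special functions, CRM Proc. Lecture Notes \textbf{22}, Amer. Math. Soc., 1999, 1--52.

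\bibitem{BH} F. Bergeron and S. Hamel, \emph{Intersection of modules related to Macdonald's polynomials}, Discrete Math. \textbf{217} (2000), 51--64.

\bibitem{BAL} P. Boixeda Alvarez and I. Losev, \emph{Affine Springer fibers, Procesi bundles, and Cherednik algebras}, Duke Math. J. \textbf{173} (2024), 807--872.

\bibitem{BKR} T. Bridgeland, A. King and M. Reid, \emph{The McKay correspondence as an equivalence of derived categories}, J. Amer. Math. Soc. \textbf{14} (2001), 535--554.

\bibitem{CG} N. Chriss and V. Ginzburg, \emph{Representation theory and complex geometry}, Birkh\"auser, 1997.

\bibitem{GH} A. M. Garsia and M. Haiman, \emph{A graded representation model for Macdonald's polynomials}, Proc. Nat. Acad. Sci. U.S.A. \textbf{90} (1993), 3607--3610.

\bibitem{GKSX} P. L. Guo, M. Kang, C. Su and R. Xiong, \emph{Macdonald intersections and the $N!/k$ conjecture}, arXiv:2611.09638.

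\bibitem{GKX} P. L. Guo, M. Kang and R. Xiong, \emph{A solution to Butler's positivity conjecture}, arXiv:2608.11543.

\bibitem{Haiman} M. Haiman, \emph{Hilbert schemes, polygraphs and the Macdonald positivity conjecture}, J. Amer. Math. Soc. \textbf{14} (2001), 941--1006.

\bibitem{Haiman2} M. Haiman, \emph{Vanishing theorems and character formulas for the Hilbert scheme of points in the plane}, Invent. Math. \textbf{149} (2002), 371--407.

\bibitem{KM} A. Khoroshkin and I. Makedonskyi, \emph{On fusion product and $N!/k$-conjecture}, arXiv:2610.07461.

\bibitem{KM2} A. Khoroshkin and I. Makedonskyi, \emph{Generalized parabolic Demazure modules and the $N!/2$-conjecture for two-row diagrams}, arXiv:2611.02749.

\bibitem{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\end{thebibliography}

\end{document}
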